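\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Cyclic Gray codes for triple systems of every index\\ and for $t$-designs of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \textit{cyclic $\kappa$-intersecting Gray code} for a design is a cyclic ordering of its blocks in which consecutive blocks share exactly $\kappa$ points. For triple systems and $\kappa=2$, the spectrum was known for index two and for orders $v\equiv0,4$ (modulo $12$). We determine it completely: a simple triple system of order $v$ and index $\lambda$ with such a code exists if and only if the parameters are admissible, $2\leq\lambda\leq v-2$ and $(v,\lambda)\neq(6,2)$.

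We then treat every strength $t\geq2$, block size $k>t$ and intersection size $\kappa<k$. When $v$ is large in terms of $k$ alone, a simple $t$-$(v,k,\lambda)$ design with a cyclic $\kappa$-intersecting Gray code exists if and only if the parameters are admissible and $(k-t+1)/(k-\kappa)\leq\lambda\leq\binom{v-t}{k-t}$.
\end{abstract}

\section{Introduction}

A \textit{$t$-$(v,k,\lambda)$ design} consists of $v$ \textit{points} and a collection of $k$-sets of points, called \textit{blocks}, such that every $t$-set of points lies in exactly $\lambda$ blocks. It is \textit{simple} if no block is repeated. For $0\leq i\leq t$, every $i$-set lies in $\lambda_i=\lambda\binom{v-i}{t-i}/\binom{k-i}{t-i}$ blocks, and the parameters are \textit{admissible} if all these numbers are integers. A $2$-$(v,3,\lambda)$ design is a \textit{triple system} TS$(v,\lambda)$. Its parameters are admissible when $\gcd(v-2,6)$ divides $\lambda$, and Dehon~\cite{Dehon} proved that a simple system then exists provided $\lambda\leq v-2$.

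The \textit{$\kappa$-block-intersection graph} ($\kappa$-BIG) of a design has the blocks as vertices, two being adjacent when they share exactly $\kappa$ points. In the terminology of Dewar and Stevens~\cite{DS}, a Hamilton cycle in this graph is a \textit{cyclic $\kappa$-intersecting Gray code}. Every $2$-design of large order with block size three or four has a Hamiltonian $1$-BIG~\cite{HPR,JPS}. In contrast, the $2$-BIG of a triple system need not even be connected, and one asks which parameters admit some system with a Gray code. Extending partial results in~\cite{DS}, Erzurumluo\u{g}lu and Pike answered this for index two.

\begin{theorem}[\cite{EP}]\label{EP}
Let $v\geq3$. A \textnormal{TS}$(v,2)$ with a Hamiltonian $2$-BIG exists precisely when $v\equiv0,1$ (modulo $3$) and $v\notin\{3,6\}$.
\end{theorem}

The best result that we know of for higher indices is due to Asplund and Keranen.

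\begin{theorem}[\cite{AK}]
If $v\equiv0,4$ (modulo $12$), then for every admissible $\lambda\leq v-2$ there is a simple \textnormal{TS}$(v,\lambda)$ with a Hamiltonian $2$-BIG.
\end{theorem}

We settle the other ten residue classes by an elementary construction that applies to all twelve. Its blocks are the triples with prescribed sums in a cyclic group, completed by two infinite points. This idea is due to Schreiber~\cite{Sch} and Wilson~\cite{W74}, and a related construction of Schreiber underlies~\cite{AK}.

We also solve the problem for arbitrary $t$, $k$ and $\kappa$ when $v$ is large. Here we split a design into short cycles of blocks and attach them to a backbone. Glock, Joos, K\"uhn and Osthus~\cite{GJKO} used this plan for Euler tours in hypergraphs, and Glock, Parczyk, Rathke and Szab\'o~\cite{GPRS} added trades, which they call switchers, to construct extra-tight tours. These tours traverse each edge once. In our problem a $t$-set may occur in several separate runs of consecutive blocks, and the lengths of its runs must add up to exactly $\lambda$.

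Section~\ref{defs} gives definitions and quotes the general theorems that we need. Sections~\ref{constr} and~\ref{ham} construct the triple systems and their Hamilton cycles. Section~\ref{short} constructs $t$-designs made of short cycles, Section~\ref{join} gives trades that join cycles, and Section~\ref{raise} uses them to raise the index of a design with a Gray code. In Section~\ref{main} we deal with the remaining parameters and obtain the following results.

\begin{theorem}\label{A}
Let $v\geq3$. There exists a simple \textnormal{TS}$(v,\lambda)$ with a Hamiltonian $2$-BIG if and only if $\gcd(v-2,6)$ divides $\lambda$, $2\leq\lambda\leq v-2$, and $(v,\lambda)\neq(6,2)$.
\end{theorem}

\begin{theorem}\label{B}
For every $k$ there is a $v_0(k)$ such that the following holds for all $2\leq t<k$, $0\leq\kappa<k$ and $v\geq v_0(k)$. There exists a simple $t$-$(v,k,\lambda)$ design with a Hamiltonian $\kappa$-BIG if and only if the parameters are admissible and
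\[\frac{k-t+1}{k-\kappa}\leq\lambda\leq\binom{v-t}{k-t}.\]
\end{theorem}

For example, for $2$-designs of large order, the only extra condition imposed by changing one point at a time is $\lambda\geq k-1$. We do not obtain an explicit value for $v_0(k)$.

\section{Some Definitions and Known Results}\label{defs}

The material of this section is needed only for Theorem~\ref{B}. A \textit{$t$-graph} is a set of $t$-sets, called \textit{edges}, and $K_q$ is the complete $t$-graph on $q$ points. The \textit{degree} of a set is the number of edges containing it, and $\Delta(G)$ is the largest degree of a $(t-1)$-set in $G$. A \textit{neighbour} of a $(t-1)$-set is a point that extends it to an edge. An \textit{$F$-decomposition} of $G$ is a partition of $G$ into copies of $F$. If one exists then $G$ is \textit{$F$-divisible}: for each $0\leq i<t$, the greatest common divisor of the degrees of the $i$-sets in $F$ divides the degree of every $i$-set in $G$. We write $a\ll b$ when $a>0$ is chosen sufficiently small in terms of $b$.

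\begin{theorem}[Glock, K\"uhn, Lo and Osthus~\cite{GKLO}]\label{GKLO}
For every $t$-graph $F$ and $0<\rho\leq1$ there are $h$ and $\gamma>0$ such that the following holds for large $v$. If $G$ is an $F$-divisible $t$-graph on $v$ points in which any $j\leq h$ distinct $(t-1)$-sets have $(1\pm\gamma)\rho^jv$ common neighbours, then $G$ has an $F$-decomposition.
\end{theorem}

\begin{theorem}[Keevash~\cite{Kee}]\label{LS}
If $v$ is large in terms of $k$, the parameters $t$-$(v,k,\lambda)$ are admissible, and $\lambda$ divides $\binom{v-t}{k-t}$, then the $k$-subsets of a $v$-set can be partitioned into $t$-$(v,k,\lambda)$ designs.
\end{theorem}

\begin{theorem}[Delcourt and Postle~\cite{DP}]\label{DP}
For $q>t$ there is a constant $C$ with the following property. Let $G$ be a $t$-graph on $v$ points in which every $(t-1)$-set has degree at least $(1-1/C)v$, and let $R\subseteq G$ satisfy $\Delta(R)\leq v/C$. Then there are $A\subseteq G\setminus R$ with $\Delta(A)\leq C\max\{\Delta(R),v^{1-1/t}\log v\}$ and a family of copies of $K_q$ in $A\cup R$, at most $C$ through each edge, such that $A\cup R'$ can be partitioned into members of the family for every $K_q$-divisible $R'\subseteq R$ (including $R'=\emptyset$).
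\end{theorem}

\begin{theorem}[Ehard, Glock and Joos~\cite{EGJ}]\label{EGJ}
For $h\geq2$ there is a $\gamma>0$ such that the following holds for large $D$. Let $\mathcal H$ be an $h$-graph with at most $\exp(D^\gamma)$ edges in which points have degree at most $D$ and pairs have degree at most $\sqrt D$. Given at most $\exp(D^\gamma)$ non-negative weight functions $\omega$ on its edges, each with $\omega(\mathcal H)\geq D^{3/2}\max\omega$, there is a matching $\mathcal M$ with $\omega(\mathcal M)=(1\pm D^{-\gamma})\omega(\mathcal H)/D$ for all of them.
\end{theorem}

\section{\boldmath $n+2$ Construction}\label{constr}

In this section and the next, $n=v-2\geq7$, $3\leq\lambda\leq n-2$, and $\gcd(n,6)$ divides $\lambda$. Let $S=\{0,1,\ldots,\lambda-1\}\subseteq\Z_n$. Form a digraph on $\Z_n$ with an arc $(x,y)$ whenever $x\neq y$ and $2x+y\in S$. Let $\Gamma$ be the graph in which $x$ and $y$ are adjacent when exactly one of $(x,y)$ and $(y,x)$ is an arc.

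\begin{lemma}\label{conn}
The graph $\Gamma$ is connected.
\end{lemma}

\begin{proof}
Complementing $S$ does not change $\Gamma$. Translating the points by $a$ translates $S$ by $3a$, and $\lambda\in3\Z_n$. So we may take $S=\{0,\ldots,\mu-1\}$, where $\mu=\min\{\lambda,n-\lambda\}\geq2$.

Suppose that $\mu=2$, so $3\nmid n$. The maps $x\mapsto-2x$ and $x\mapsto1-2x$ together send an interval of $j$ points onto an interval of $\min\{2j,n\}$ points. Hence the digraph is connected (compare~\cite{AK}). Its only pair of opposite arcs joins $x$ and $x+1=-2x$, where $3x=-1$. If $n$ is odd, these two points are joined in $\Gamma$ by the rest of their cycle under multiplication by $-2$. If $n$ is even, they are joined by the path $x,\,x+2,\,x+n/2,\,x+1$.

Suppose that $\mu\geq3$ and $n-\mu\geq7$. We show that any two consecutive points have a common neighbour. Translate them to $0$ and $1$, so that $S$ is some interval of length $\mu$. There are $n-\mu-2$ consecutive values of $x$ with $x,x+2\notin S$. If one of them has $2x,2x+1\in S$, it is a common neighbour. Otherwise the values $2x$ avoid an interval of $\mu-1\geq2$ residues, over which they cannot jump. Then $2(n-\mu-2)-1\leq n-\mu+1$, contrary to $n-\mu\geq7$.

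Six pairs $(n,\mu)$ remain, and for each we list a Hamilton path of $\Gamma$.
\[\begin{array}{llll}
(7,3):&0,2,4,5,6,3,1&(10,4):&0,2,4,5,8,1,6,3,7,9\\
(8,4):&0,2,3,5,1,4,6,7&(11,5):&0,3,4,6,8,2,5,9,1,7,10\\
(9,3):&0,2,6,8,3,5,1,4,7\quad&(12,6):&0,3,1,6,2,5,7,9,11,8,4,10
\end{array}\]
\end{proof}

Since $\gcd(n,6)$ divides $\lambda$, exactly $\lambda$ points $x$ satisfy $3x\in S$. These points have indegree and outdegree $\lambda-1$, and all others have indegree and outdegree $\lambda$. The number of arcs is $\lambda(n-1)$, which is even. Thus $\Gamma$ has even degrees and an even number of edges. Colour the corresponding arcs alternately $1$ and $2$ along an Euler tour of $\Gamma$, and give opposite arcs different colours. Every point now meets equally many arcs of each colour.

\medskip
\noindent\textbf{\boldmath $n+2$ Construction}: On the point set $\Z_n\cup\{\infty_1,\infty_2\}$, take one block $[x,y,z]$ for each multiset $\{x,y,z\}$ of elements of $\Z_n$ with sum in $S$, as follows.
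\begin{itemize}
\item Type 1 triples: If $x,y,z$ are distinct, then $[x,y,z]=\{x,y,z\}$.
\item Type 2 triples: If $x\neq y$, then $[x,x,y]=\{\infty_i,x,y\}$, where $i$ is the colour of $(x,y)$.
\item Type 3 triples: $[x,x,x]=\{\infty_1,\infty_2,x\}$.
\end{itemize}

A pair of finite points lies in one block for each element of $S$. The counts above show that each remaining pair also lies in $\lambda$ blocks. Since opposite arcs have different colours, the result is a simple TS$(n+2,\lambda)$.

\section{\boldmath Hamilton Cycles for the $n+2$ Construction}\label{ham}

A \textit{transition} of a path or cycle in the $2$-BIG is a pair shared by two consecutive blocks. The blocks through a pair are mutually adjacent, so unused blocks containing a transition can all be inserted at that transition. As for line graphs~\cite{HN}, it therefore suffices to find a cycle such that every block not on it contains one of its transitions.

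The operation $(x,y,z)\mapsto(y,z,x+n)$ runs through the integer representatives $x\leq y\leq z\leq x+n$ of a multiset and raises the sum by $n$. So each block has exactly one such representative with $0\leq x+y+z\leq\lambda-1$. We call the integer $y$ its \textit{centre} and $z-x$ its \textit{width}. Put $\ell_y=n+\lambda-2-3y$. The blocks with centre $y$ are then
\begin{equation}\label{centre}
[y,y+p,y+q]\quad\text{with }0\leq p\leq q\leq n\text{ and }\ell_y+2-\lambda\leq p+q\leq\ell_y+1,
\end{equation}
and this block has width $n-q+p$. When working \textit{relative to $y$}, we write $j$ for the point $y+j$.

The reverse of a sequence $P$ is denoted by $\overline P$. Order the integers from $i$ to $j$ by setting $\sigma(i,i)=(i)$, $\sigma(i,i+1)=(i,i+1)$ and $\sigma(i,j)=(i,\overline{\sigma(i+1,j-1)},j)$. Consecutive terms $p,q$ satisfy $|p+q-i-j|\leq1$. Let $Z(i,j)$ be the resulting sequence of triples $[0,p,q]$, which is empty if $i=j$. It leads from the pair $\{0,i\}$ to the pair $\{0,j\}$ through all the pairs $\{0,p\}$ with $i<p<j$.

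\begin{lemma}\label{comb}
Suppose that $\ell=\ell_y$ satisfies $3\leq\ell\leq n-1$. Relative to $y$, the $2$-BIG has a path $R_y$ from $[0,1,\ell]$ to a block containing $\{1,\ell-1\}$ with the following properties.
\begin{itemize}
\item[(i)] Its blocks have centre at least $y$. Exactly one is of Type 3, and those of Types 2 and 3 have width at least $n-3$.
\item[(ii)] Every block of Type 1 or 2 with centre at least $y$ contains a transition of $R_y$ or one of the pairs $\{0,\ell\}$, $\{1,\ell-1\}$, $\{0,\ell+1\}$. The last pair is omitted if $\ell=n-1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\ell\leq5$ use the following paths, in which $abc$ stands for $[a,b,c]$.
\[\begin{array}{ll}
\ell=3:&013,\ 012,\ 002^*,\ 022^*,\ 011,\ 111,\ 112\\
\ell=4:&014,\ 013,\ 023,\ 012,\ 112,\ 122,\ 111,\ 113\\
\ell=5:&015,\ 014,\ 024,\ 023,\ 013,\ 123,\ 112^*,\ 222,\ 122^*,\ 114
\end{array}\]
The two starred blocks in a row contain different infinite points. Interchange them if necessary, so that the later one has the same infinite point as its successor. For $\ell\geq6$, noting that $\ell_{y+1}=\ell-3$, let $R_y$ be
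\begin{align*}
&[0,1,\ell],\ [0,1,\ell-2],\ R_{y+1},\ [0,2,\ell-3],\ \overline{Z(3,\ell-3)},\\
&[0,3,\ell-2],\ [0,2,\ell-2],\ [0,2,\ell-1],\ [0,1,\ell-1].
\end{align*}
Every listed triple has relative sum $\ell-1$, $\ell$ or $\ell+1$. It is therefore a block whose centre is its least entry. It follows that the blocks are distinct and that (i) holds.

For (ii), by (\ref{centre}) it suffices to show that each pair $\{j,j+q\}$ with $j\geq0$ and $1\leq q\leq\ell+1-3j$ is a transition or one of the three listed pairs. For $\ell\leq5$ this can be read from the table. For $\ell\geq6$ the pairs $\{0,1\},\ldots,\{0,\ell-1\}$ are transitions. The listed pairs for $R_{y+1}$ are $\{1,\ell-2\}$, $\{2,\ell-3\}$ and $\{1,\ell-1\}$, and the first two have become transitions. The claim follows by induction.
\end{proof}

The same argument applies with the three smallest sums in $S$ in place of the three largest. If $\ell=n-1+3y$ satisfies $3\leq\ell\leq n-1$, reading each entry $j$ as $y-j$ gives a path $L_y$ with the corresponding properties for centres at most $y$.

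\begin{theorem}\label{tsham}
The triple system given by the $n+2$ Construction has a Hamiltonian $2$-BIG.
\end{theorem}

\begin{proof}
All the blocks of Types 2 and 3 that are named below have width at most $2$. So they do not occur in the paths $R_y$ and $L_y$.

First let $\lambda=3$. Let $D,D'$ be the blocks $[0,0,1]$ and $[0,1,1]$, ordered so that $D$ has the same infinite point as $[1,1,-1]$. Consider the cycle
\begin{align*}
\big(&[0,1,-1],\ [1,1,-1],\ D,\ D',\ [0,0,0],\ [0,0,2],\ [0,2,-1],\ R_1,\ [0,2,-2],\\
&[0,3,-2],\ [0,3,-3],\ \overline{Z(4,n-3)},\ [0,4,-2],\ \overline{L_{-1}},\ [0,3,-1]\big).
\end{align*}
It contains all three Type 3 blocks. Its transitions include every finite pair containing $0$. They also include the pairs $\{1,-1\}$, $\{2,-2\}$, $\{1,0\}$ listed for $R_1$ and the pairs $\{-1,3\}$, $\{-2,4\}$, $\{-1,2\}$ listed for $L_{-1}$. Hence every remaining block contains a transition.

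Now let $\lambda\geq4$ and $c=\lfloor(\lambda-1)/3\rfloor\geq1$. For $1\leq y\leq c$ we define a path $Q_y$ which, relative to $y$, starts with a block containing $\{0,-1\}$ and ends with a block containing $\{1,-2\}$. Relative to $c$, and according to $\lambda$ modulo $3$, let $Q_c$ be
\[\begin{array}{ll}
\lambda\equiv1:&R_c,\\
\lambda\equiv0:&[0,2,-1],\ Z(2,n-2),\ [0,2,-2],\ \overline{R_{c+1}},\ [0,1,-1],\ [0,1,-2],\\
\lambda\equiv2:&[0,2,-1],\ [0,2,-2],\ [0,3,-2],\ Z(3,n-3),\ [0,2,-3],\ \overline{R_{c+1}}.
\end{array}\]
For $y<c$, relative to $y$, let
\[Q_y=\big([0,1,-1],\ Q_{y+1},\ [0,2,-1],\ Z(2,n-2),\ [0,1,-2]\big).\]
In the original coordinates, both $Q_1$ and $L_0$ start with a block containing $\{0,1\}$ and end with a block containing $\{2,-1\}$. Their blocks have different centres, so $(Q_1,\overline{L_0})$ is a cycle.

Work relative to $c$ again, and let $D,D'$ be the blocks $[-1,-1,0]$ and $[-1,0,0]$ in some order. At the transition $\{0,-1\}$ insert
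\[D,\ [-1,-1,-1],\ \text{all other unused Type 3 blocks},\ [0,0,0],\ D'.\]
If $\lambda\equiv2$ (modulo $3$), also insert $[0,0,1],[0,1,-1],[1,1,-1]$ just before $D'$, choosing $D'$ to have the same infinite point as $[1,1,-1]$. This makes $\{0,1\}$ and $\{1,-1\}$ transitions.

The cycle now contains every Type 3 block. Its transitions include every finite pair that contains one of the points $1,\ldots,c$, as well as all the pairs listed in Lemma~\ref{comb}(ii) for $L_0$ and for the path $R_c$ or $R_{c+1}$ used in $Q_c$. Again every remaining block contains a transition.
\end{proof}

\section{Designs Made of Short Gray Cycles}\label{short}

In Sections~\ref{short}--\ref{raise} we fix $2\leq t<k$ and $1\leq\kappa<k$, and put $s=k-\kappa$ and $J=\lfloor(k-t)/s\rfloor+1$. We also fix $\lambda\geq J$, which is the lower bound in Theorem~\ref{B}. A \textit{Gray cycle} is a directed cyclic sequence of distinct $k$-sets, called blocks, in which consecutive blocks share exactly $\kappa$ points. The \textit{multiplicity} of a set in a Gray cycle is the number of its blocks that contain the set.

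The \textit{straight cycle} of length $m$ has point set $\Z_{ms}$ and blocks $B_j=\{js+1,\ldots,js+k\}$. The \textit{twisted cycle} is obtained from it by replacing the point $s+1$ with $s$ in $B_1$. A \textit{basic cycle} is a copy of the straight cycle of length $20k$ or $20k+1$, or of the twisted cycle of length $20k$.

In a basic cycle the blocks through a given set are consecutive. Any $j$ consecutive blocks have $k-(j-1)s$ common points if this number is positive, and at most one otherwise. Let $f(x)=\binom xt$ for $x\geq t$ and $f(x)=0$ for $x<t$. Then a basic cycle of length $m$ has exactly $mn_j$ sets of size $t$ and multiplicity $j$, where
\[n_j=f(k-(j-1)s)-2f(k-js)+f(k-(j+1)s).\]
The difference $n_j-n_{j+1}$ is the coefficient of $z^{k-(j-1)s}$ in $z^t(1+z+\cdots+z^{s-1})^3(1-z)^{2-t}$. Hence $n_1\geq\cdots\geq n_J>0$, and $n_j=0$ for $j>J$.

Call the parameters \textit{exceptional} if $t=2$, $\lambda\geq3$ and $k\in\{\lambda s,\lambda s+1\}$. In every other case,
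\begin{equation}\label{slack}
\lambda\leq2\quad\text{or}\quad n_1>n_{\lambda-1}.
\end{equation}
Indeed, if $t\geq3$ then $n_1>n_2$. If $t=2$ and $\lambda\geq3$, then $k<\lambda s$, so one of $k,k-s,\ldots,k-(\lambda-3)s$ lies between $2$ and $3s-1$, where the coefficients are positive.

A multiset of positive integers is \textit{packable} if it can be partitioned into \textit{bins} with sum $\lambda$. The first assertion below is a weak form of the perfect packing theorem of~\cite{Cof}.

\begin{lemma}\label{pack}
For $1\leq j\leq\lambda$, the union of some positive number of copies of $\{1,\ldots,j\}$ is packable. If $j\leq\lambda-2$ or $\lambda\leq2$, one of the bins can be made to consist of ones.
\end{lemma}

\begin{proof}
We use induction on $\lambda+j$. The cases $j=1$ and $\lambda\leq2$ are clear. If $j=\lambda$, put each entry $\lambda$ in its own bin. If $\lambda/2\leq j<\lambda$, pair $a$ with $\lambda-a$ for $\lambda-j\leq a\leq j$. This leaves copies of $\{1,\ldots,\lambda-j-1\}$, which is non-empty when $j\leq\lambda-2$. In both cases induction applies to what is left.

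Let $j<\lambda/2$. Copies of $\{1,\ldots,j\}$ can be packed into pairs with sum $j+1$, and by induction into bins with sum $\lambda-j-1$. Take equally many of both kinds and unite them in twos. With enough copies, we can arrange that every $a\leq j$ occurs in a bin united with the pair $\{1,j\}$. An entry $a+1$ of a chosen bin can then be exchanged for entries $a$ and $1$ from a bin in a further copy of the packing. Repeating this turns the chosen bin into ones.
\end{proof}

The next proof follows Wilson's method for signed designs~\cite{W99}.

\begin{lemma}\label{family}
Let $u$ be a sufficiently large admissible order, with corresponding numbers $\lambda_i$. There is an $M_0\geq1$ such that, for each large multiple $M$ of $M_0$, some multiset of basic cycles on $\{1,\ldots,u\}$ has the following properties. For $i<t$, each $i$-set lies in $(M+1)\lambda_i$ blocks in total. For each $t$-set, its non-zero multiplicities in these cycles form a packable multiset.
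\end{lemma}

\begin{proof}
If the parameters are exceptional and $k=\lambda s$, we allow only the straight basic cycles. Otherwise we allow all basic cycles.

Given disjoint pairs $\{a_1,b_1\},\ldots,\{a_i,b_i\}$, the associated \textit{octahedron} is the function on $i$-sets that is $(-1)^e$ on a transversal of the pairs containing $e$ of the $b_h$, and is zero elsewhere. By Graver and Jurkat~\cite{GJ}, octahedra generate over $\Z$ all integer functions on $i$-sets that sum to zero on the supersets of each $(i-1)$-set. Suppose that $\{a_1,\ldots,a_i\}$ has multiplicity $d$ in a cycle $C$ that avoids all the $b_h$. Take the alternating sum of the $2^i$ images of $C$ under the transpositions $(a_h\,b_h)$. Its contributions cancel at every set that misses one of the pairs. So it contributes nothing to sets with fewer than $i$ points, and $d$ times the octahedron to $i$-sets.

We build an integer combination of allowed cycles in which each $i$-set has total multiplicity $\lambda_i$, treating $i=0,1,\ldots,t$ in turn. For $i=0$ we use the coprime lengths $20k$ and $20k+1$. For $i\geq1$, the error on $i$-sets is a combination of octahedra, because $(u-i+1)\lambda_i=(k-i+1)\lambda_{i-1}$. If $i\geq2$ we can take $d=1$, using a subset of a block of a straight cycle that contains its first and last points. If $i=1$, the point $s$ gives consecutive values of $d$ in the straight and twisted cycles. When twisted cycles are not allowed, every point has $d=\lambda$. But then $\gcd(\lambda,k-1)=1$, so $\lambda$ divides $\lambda_1$ and hence divides the error. Thus the error can always be removed.

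Let $\mathcal S$ consist of all allowed cycles on $\{1,\ldots,u\}$, each taken the same number of times. At each $t$-set, the number of cycles of $\mathcal S$ giving multiplicity $j$ is proportional to $n_j$. These multiplicities therefore form a union of sets $\{1,\ldots,j\}$. By Lemma~\ref{pack} and (\ref{slack}) we may assume that they are packable, with a bin of ones unless the parameters are exceptional. The blocks of $\mathcal S$ form a $t$-design, of index $M_0\lambda$ say. Add $M/M_0$ copies of $\mathcal S$ to our combination, so that all coefficients become non-negative.

Suppose that the parameters are not exceptional. At a given $t$-set, the multiplicities have sum divisible by $\lambda$, and they differ in boundedly many entries from a packing with at least $M/M_0$ bins of ones. Open the bins that lose an entry. Complete each loose entry to a bin using ones, and group the remaining ones into bins. This succeeds for large $M$.

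For exceptional parameters we make one more adjustment before adding $\mathcal S$. In an allowed cycle each point $x$ has some multiplicity $d\geq\lambda$. For $1\leq j\leq\lambda+1$ there are $(d-j+1)(k-1-(j-1)s)$ ways to choose $j$ consecutive blocks through $x$ together with another common point. Taking second differences, $x$ lies in exactly $2s$ pairs of multiplicity $j$ for each $1\leq j<\lambda$. Let $G_j$ be the graph in which each pair is weighted by the signed number of cycles giving it multiplicity $j$. Then $G_1,\ldots,G_{\lambda-1}$ have the same degrees, all even, and the same total weight $g$. Counting pairs in blocks shows that $\lambda$ divides $g\binom\lambda2$, so $g$ is even when $\lambda$ is even. Any integers with even sum are the degrees of an integer-weighted graph on $u\geq3$ points. Hence there is an integer-weighted graph $G^*$ with the degrees of $G_1$ whose weights are all even if $\lambda$ is even.

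An alternating sum at a pair of multiplicity $j$ adds an octahedron to $G_j$ and leaves the other graphs unchanged. So we can arrange that $G_j=G^*$ for all $j<\lambda$, without altering the totals for $i<2$. Now add the copies of $\mathcal S$, which we may assume to contain each cycle an even number of times. At each pair the multiplicities $1,\ldots,\lambda-1$ occur equally often, and an even number of times if $\lambda$ is even. They can be packed into bins $\{j,\lambda-j\}$, and any remaining entries equal $\lambda$.
\end{proof}

We now move different bins to different $t$-sets. This is a version of the block spreading of Wilson and Blanchard (see~\cite{Bla}).

\begin{theorem}\label{good}
For every sufficiently large admissible $v$, there is a simple $t$-$(v,k,\lambda)$ design whose blocks can be partitioned into basic cycles.
\end{theorem}

\begin{proof}
Take a multiset of cycles from Lemma~\ref{family}. For a large prime $P$, label the bins at each $t$-set $I$ with distinct elements of $\F_P$. Let $K$ be a large finite field of characteristic $P$, let $\Tr$ be its trace to $\F_P$, and let $\alpha_1,\ldots,\alpha_u\in K$ be distinct. For $x\in K^u$ put
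\[\phi_I(x)=\Tr\Big(\sum_{i\in I}x_i\prod_{j\in I\setminus\{i\}}(\alpha_i-\alpha_j)^{-1}\Big).\]
This is the trace of the coefficient of $z^{t-1}$ in the polynomial of degree less than $t$ that takes the value $x_i$ at $\alpha_i$ for $i\in I$. A relation $\sum c_I\phi_I=0$ over $\F_P$ forces $\sum_{I\ni i}c_I\prod_{j\notin I}(\alpha_i-\alpha_j)=0$ for every $i$. If the relation is non-trivial, one of these is a non-zero polynomial in the $\alpha$'s. These finitely many polynomials do not depend on $K$. So for large $K$ we can choose the $\alpha$'s to make the $\phi_I$ linearly independent.

For each cycle $C$ in turn, choose $x^C\in K^u$ such that $\phi_I(x^C)$ is the label of the bin containing $C$ whenever $C$ covers $I$. A proportion at least $P^{-\binom ut}$ of all vectors qualify. We also require that, for each earlier $C'$, the vector $x^C-x^{C'}$ agrees in no $k$ coordinates with the values of a polynomial of degree less than $t$. This excludes only a proportion $O(1/|K|)$.

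For each $C$, and each polynomial $g$ of degree less than $t$ whose coefficient of $z^{t-1}$ has trace zero, take the image of $C$ under $i\mapsto(i,x_i^C+g(\alpha_i))$. All the blocks obtained are distinct. If $C$ covers $I$, the set $\{(i,y_i):i\in I\}$ is covered by exactly one image of $C$ when $\phi_I(y)=\phi_I(x^C)$, and by none otherwise. So each $t$-set lies in $\lambda$ blocks or in none. Let $H$ be the $t$-graph of covered $t$-sets.

For $i<t$, the $t$-sets containing a given $i$-subset of $\{1,\ldots,u\}$ have $(M+1)\binom{u-i}{t-i}$ bins in total. Hence $H$ has an $i$-set of degree $(M+1)\binom{u-i}{t-i}|K|^{t-i}/P$. Repeat the construction with $M'$ divisible by $(M+1)P$ and with a prime $P'>(M+1)P$. In the disjoint union $H_u$ of the two $t$-graphs, the greatest common divisor of the degrees of the $i$-sets divides $\binom{u-i}{t-i}$. The greatest common divisor of any set of integers is attained by a finite subset. So there is a disjoint union $H^*$ of finitely many $H_u$ such that $K_v$ is $H^*$-divisible for all large admissible $v$. Theorem~\ref{GKLO} with $\rho=1$ completes the proof.
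\end{proof}

In the same way, choose finitely many orders $q_1,\ldots,q_e$ covered by Theorem~\ref{good} such that $K_v$ is $F$-divisible for all large admissible $v$, where $F$ is the disjoint union of the $K_{q_j}$. Then choose an order $q$ covered by Theorem~\ref{good} for which $K_q$ has an $F$-decomposition. A \textit{tile} is a clique with order in $\{q,q_1,\ldots,q_e\}$, carrying a design as in Theorem~\ref{good}.

\section{Joining Construction}\label{join}

A \textit{piece} is a $t$-graph together with a set of blocks, partitioned into Gray cycles, that covers each edge exactly $\lambda$ times and covers no other $t$-set. The \textit{windows} of a sequence $x_1,x_2,\ldots$ are the sets $\{x_{js+1},\ldots,x_{js+k}\}$ with $j\geq0$. A \textit{port} of a Gray cycle is a sequence of $k(s+1)$ distinct points whose $k+1$ windows are, in order, consecutive blocks of the cycle. Every basic cycle has two disjoint ports.

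We first describe a trade. Let $I$ be a finite set, $p$ a large odd prime, $N=p^t-1$, and $\gamma$ a generator of $\F_{p^t}^*$. Choose $\beta_i\in\F_{p^t}$ for $i\in I$ such that any $t$ elements $\beta_i\gamma^{e_i}$, with distinct $i$ and $e_i\in\{0,1\}$, are linearly independent over $\F_p$. This can be done greedily, since each choice must avoid only $O(p^{t-1})$ elements. For $r\in\Z_N$, \textit{row $r$} consists of the points
\[i^{(r)}=(i,\Tr(\beta_i\gamma^r))\in I\times\F_p\qquad(i\in I).\]
For any $t$ indices $i$ and any $e_i\in\{0,1\}$,
\begin{equation}\label{singer}
\big(\Tr(\beta_i\gamma^{r+e_i})\big)_i\text{ runs once through the non-zero vectors of }\F_p^t\text{ as $r$ runs through }\Z_N.
\end{equation}
In particular, two rows share fewer than $t$ points.

Suppose that for each $r\in\Z_N$ the sequence $(i_1^{(r)},\ldots,i_{k(s+1)}^{(r)})$ is a port, which we call port $r$. To \textit{switch} at these ports is to replace their windows with those of the sequences
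\[\big(i_1^{(r)},\ldots,i_k^{(r)},i_{k+1}^{(r+1)},\ldots,i_{k(s+1)}^{(r+1)}\big).\]
By (\ref{singer}), the new windows are distinct and every $t$-set is covered as often as before. The first window of port $r$ now leads to the last window of port $r+1$. We use switching in two situations.
\begin{itemize}
\item[(S1)] The ports lie on $N$ different cycles. The switch merges these into one cycle, which visits them in the order $0,1,\ldots,N-1$.
\item[(S2)] Ports $1,\ldots,N-1$ lie in this order on one cycle, and port $0$ lies on another. Since $N$ is even, the first windows are visited after the switch in the order $0,2,\ldots,N-2,1,3,\ldots,N-1$. So the two cycles are merged.
\end{itemize}

\noindent\textbf{Joining Construction}: Let $H$ be a piece with cycles $C_1,\ldots,C_g$. Let $P_a$ and $P_a'$ be ports of $C_a$, with all $2g$ ports pairwise disjoint, and let $I$ be the set of their points. For $1\leq r\leq N-1$ take a copy of $H$ in which each $i\in I$ becomes $i^{(r)}$ and all other points are new. Let $T(H)$ be the union of these copies, with row $0$ included in its point set. Let $X_a$ and $Y_a$ be the images of $P_a$ and $P'_a$ in row $0$. The copies are edge-disjoint, and no edge of $T(H)$ lies in row $0$.

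\begin{lemma}\label{merge}
For each $a$, the copies of $C_a$ in $T(H)$ can be merged with any given Gray cycle that has $X_a$ as a port and, if desired, with a second given cycle that has $Y_a$ as a port. These operations preserve the number of blocks through each $t$-set, and they preserve all ports that share no window with the switched ports. The resulting blocks, other than those retained from the given cycles, are pairwise distinct; each lies in the point set of $T(H)$ and contains an edge of $T(H)$.
\end{lemma}

\begin{proof}
Apply (S1) to $X_a$ and the copies of $P_a$. If desired, then apply (S2) to $Y_a$ and the copies of $P_a'$. Each block of a copy, and each window, projects to a block of $H$. Those with different projections differ, and those with the same projection are distinct by (\ref{singer}). A new window inside row $0$ is the old window of $X_a$ or $Y_a$ in that position. Any other new window has a $t$-subset not contained in row $0$. By (\ref{singer}), this subset lies in an old window of another row, so it is an edge of $T(H)$.
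\end{proof}

\begin{lemma}\label{unit}
There is a piece $U$ that is an edge-disjoint union of copies of $K_q$ and has a single Gray cycle, with three disjoint ports each lying inside one of these cliques.
\end{lemma}

\begin{proof}
Take a tile of order $q$, with $g$ cycles say. Let $I$ be its point set, and place a copy of the tile on each of the $N$ rows. For each cycle, apply (S1) at the copies of its first port. The blocks remain distinct as in Lemma~\ref{merge}, so we get a piece $H$ with $g$ cycles. Each of them still has $N$ copies of a second port, and any point lies in at most $p^{t-1}$ of these copies. For large $p$ we can therefore choose greedily three ports $P_a,P_a',P_a''$ on each cycle $C_a$ of $H$, with all $3g$ ports pairwise disjoint.

Form $T(H)$, using a new prime. Add a further copy of $H$ in which $P_a$ is placed on $X_a$ for $a\leq g$, $P'_{a+1}$ is placed on $Y_a$ for $a<g$, and all other points are new. It is edge-disjoint from $T(H)$. Apply Lemma~\ref{merge} for $a=1,\ldots,g$, using $Y_a$ when $a<g$. One cycle results, and the copies of $P_1''$ supply the three ports.
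\end{proof}

We call $U$ the \textit{unit}, and its third port its \textit{exit}. The \textit{connector} is $T(U)$, formed from the first two ports of $U$; write $X,Y$ for $X_1,Y_1$. The copies of the third port in the connector are disjoint from each other and from $X\cup Y$. We call one of them the \textit{exit} of the connector and another its \textit{spare port}.

The last ingredient lets us dispense with a prescribed clique. It plays the role of the boosters described in~\cite{DP}.

\begin{lemma}\label{exch}
Let $Q$ be a clique of order $q'\in\{q,q_1,\ldots,q_e\}$. There is a $t$-graph $\Omega_Q$, edge-disjoint from $Q$, such that $\Omega_Q$ has a $K_q$-decomposition and $\Omega_Q\cup Q$ has a decomposition into tiles, where every tile in either decomposition has at most $t$ points in $Q$.
\end{lemma}

\begin{proof}
For a prime $p\geq q'$, identify the points of $Q$ with $\{1,\ldots,q'\}\times\{0\}$ in the complete $q'$-partite $t$-graph on $\{1,\ldots,q'\}\times\F_p$. The graphs of the polynomials of degree less than $t$ decompose it into cliques, one of which is $Q$. The graphs of the monic polynomials of degree $t$ give a second decomposition. If $q'\neq q$, enlarge each clique other than $Q$ in the first decomposition to a $K_q$ using new points. The added edges can be partitioned into tiles, because $K_q$ has an $F$-decomposition. Let $\Omega_Q$ be the union of the resulting $p^t-1$ copies of $K_q$.
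\end{proof}

\section{Raising the Index}\label{raise}

Throughout this section the point set has size $v$. A family $\cO$ of non-empty sets is \textit{$\delta$-sparse} if, for each set $S$, at most $\delta v$ points $x\notin S$ satisfy $S\cup\{x\}\in\cO$. A set is \textit{clean} if it contains no member of $\cO$. An $r$-graph is \textit{$(\xi,w)$-rich} if, for each set $E$ of at most $4w$ points, at least $\xi v$ points outside $E$ are neighbours of all the $(r-1)$-subsets of $E$. A list of sets is \textit{$\delta$-spread} if, for $0\leq i<r$, each $i$-set lies in at most $\delta v^{r-i}$ of them. We shall take $r=t$, except at the end of Section~\ref{main}.

\begin{lemma}\label{greedy}
Given $r,w$ and $\xi,\eta>0$, there is a $\delta>0$ such that the following holds for large $v$. Let $G$ be a $(\xi,w)$-rich $r$-graph, let $\cO$ be $\delta$-sparse, and let $Y_1,\ldots,Y_M$ be a $\delta$-spread list of sets of size at most $w$. Put $Y_0=Z_{-1}=\emptyset$. Then there are $w$-sets $Z_0,\ldots,Z_M$ such that each $W_j=Z_{j-1}\cup Y_j\cup Z_j$ is a disjoint union, and
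\begin{itemize}
\item[(i)] each $r$-subset of $W_j$ that meets $Z_j$ is an edge of $G$ and lies in no $W_i$ with $i<j$;
\item[(ii)] each member of $\cO$ contained in $W_j$ is contained in $Y_j$;
\item[(iii)] the list $W_0,\ldots,W_M$ is $\eta$-spread.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\delta=\delta_0\ll\delta_1\ll\cdots\ll\delta_{r-1}\ll\min\{\xi,\eta,1/w\}$, and put $\delta_r=1$ and $Y_{M+1}=\emptyset$. At step $j$, call an $i$-set with $1\leq i\leq r$ \textit{full} if it lies in at least $\delta_iv^{r-i}$ of $W_0,\ldots,W_{j-1}$. Choose the points $x$ of $Z_j$ one at a time. Let $E$ consist of $Z_{j-1}\cup Y_j\cup Y_{j+1}$ and the points of $Z_j$ already chosen. We require that $x$ is one of the points given by richness for $E$, and that no set $S\cup\{x\}$ with $S\subseteq E$ is full or belongs to $\cO$.

A set that is full at step $j$ can lie in $W_{j'}$ with $j'>j$ only if it lies in $Y_{j'}$. So for $i<r$, each $i$-set always lies in at most $3\delta_iv^{r-i}$ of the sets $W_j$. It therefore has at most $9w(\delta_i/\delta_{i+1})v$ full extensions by one point. Thus fewer than $\xi v$ points are excluded, and $x$ can always be chosen. Properties (i)--(iii) follow.
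\end{proof}

Fix $w$ larger than the number of points of the unit, the connector and every $\Omega_Q\cup Q$. A \textit{chain} of length $L$ consists of a unit followed by $L$ connectors, where the sequence $X$ of each connector is the exit of its predecessor and its other points are new. These $L+1$ parts are its \textit{links}. The next proof combines the weight correction of~\cite{GKLO} with sampling by a random walk; compare the approximate decompositions in~\cite{GPRS}.

\begin{lemma}\label{nibble}
There is an $\eta_0>0$ such that the following holds for all $L\geq1$, $\varepsilon>0$ and large $v$. Suppose that $\Delta(K_v\setminus G)\leq\eta_0v$, and that $\cO$ is an $\eta_0$-sparse family of sets of size greater than $t$. Then $G$ contains edge-disjoint chains of length $L$, whose links have clean point sets, such that the uncovered edges have $\Delta\leq\varepsilon v$.
\end{lemma}

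\begin{proof}
For each edge $e$, all but a proportion $O(\eta_0)$ of the $w$-sets and of the $(w+t)$-sets containing $e$ are clean cliques of $G$. Give each clean $w$-clique weight $1/\binom{v-t}{w-t}$, so that each edge receives total weight $1-O(\eta_0)$. The inclusion matrix of $t$-sets against $w$-sets in a $(w+t)$-set is invertible~\cite{Got}. So the error at $e$ can be corrected inside any clean $(w+t)$-clique containing $e$, without affecting other edges. Average this correction over all such cliques, for each $e$. A given $w$-clique receives $O(v^t)$ corrections of size $O(\eta_0v^{-w})$. For small $\eta_0$ we thus obtain positive weights of order $v^{t-w}$ that sum to exactly $1$ at each edge. Let $\pi$ be the distribution on $w$-tuples obtained by choosing a clique with probability proportional to its weight and ordering it uniformly at random.

Suppose that a chain has $b$ points and $h$ edges. Map it into $G$ link by link, as follows. The unit is mapped to the first entries of a tuple drawn from $\pi$. Each connector is mapped to the first entries of a tuple drawn from $\pi$, conditioned on starting with the image of the previous exit. Since $\pi$ is symmetric, each of these tuples has distribution $\pi$. So each edge of the chain is mapped to a uniformly random edge of $G$. Each particular map has probability $O(v^{-b})$. Hence a given edge of $G$ is covered by an injective map with probability $(1-O(1/v))h/|G|$, and two given edges are both covered with probability $O(v^{-t-1})$.

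Select each copy of the chain independently, with probability $\sqrt v\,|G|/h$ times the probability that it is the image. Regard the selected copies as an $h$-graph whose points are the edges of $G$. By Chernoff's bound, with high probability all its points have degree $(1+o(1))\sqrt v$ and all its pairs have degree at most $\log v$. For each $(t-1)$-set $S$, weight a copy by the number of its edges containing $S$. The total weight is $(1+o(1))\sqrt v$ times the degree of $S$ in $G$. Theorem~\ref{EGJ} gives a matching that covers all but $o(v)$ of the edges at each $S$.
\end{proof}

\begin{theorem}\label{ext}
There is an $\varepsilon>0$ such that the following holds for large admissible $v$. Let $\cO$ be an $\varepsilon$-sparse family of sets of size greater than $t$. Let $C^*$ be a Gray cycle with a port $Y^*$ and with all its blocks in $\cO$, or let $C^*$ and $Y^*$ be empty. Then there is a Gray cycle with a clean port that covers every $t$-set exactly $\lambda$ more times than $C^*$ does. It contains all blocks of $C^*$ except possibly windows of $Y^*$, and any member of $\cO$ contained in one of its new blocks is contained in $Y^*$.
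\end{theorem}

\begin{proof}
Choose $\varepsilon\ll\eta_3\ll\xi\ll\rho\ll\eta_2\ll\eta_1\ll\min\{\eta_0,1/w\}$. We partition $K_v$ into tiles, units and connectors. Note that edges lying inside the sets $W_j$ of Lemma~\ref{greedy} have $\Delta\leq3w\eta v$. In Steps 3 and 4 the unused edges will therefore be $(1/2,w)$-rich, and in Step 5 they will satisfy the hypothesis of Lemma~\ref{nibble}.

\textit{Step 1.} Set aside each edge of $K_v$ independently with probability $\rho$. Apply Lemma~\ref{nibble} to the other edges, and let $G_0$ be the complement in $K_v$ of the union of the chains. Discard these chains. Then $K_v\setminus G_0$ is $K_q$-divisible, and so $G_0$ is $F$-divisible. Moreover $G_0$ differs from the random $t$-graph by edges with $\Delta\leq\varepsilon v$. By Chernoff's bound we may assume that $\Delta(G_0)\leq2\rho v$ and that Theorem~\ref{GKLO} applies. Decompose $G_0$ into cliques of orders $q_1,\ldots,q_e$.

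\textit{Step 2.} Choose $R\subseteq K_v\setminus G_0$ at random with density $\rho$. We may assume that $\Delta(R)\leq2\rho v$ and that $R$ is $(\xi,w)$-rich. Apply Theorem~\ref{DP} in $K_v\setminus G_0$ to obtain $A$ and a family of cliques. Let $\mathcal Q$ consist of this family and the cliques of Step 1. Each $(t-1)$-set lies in $O(\rho v)$ members of $\mathcal Q$, so $\mathcal Q$ is $O(\rho)$-spread.

\textit{Step 3.} Apply Lemma~\ref{greedy}, with $\eta=\eta_2$, to the list $\mathcal Q$ in $K_v\setminus(G_0\cup R\cup A)$. This gives edge-disjoint copies of $\Omega_Q$ for all $Q\in\mathcal Q$, with the new points of the $j$th copy in $Z_j$. By Lemma~\ref{exch}, every tile in either decomposition is clean.

\textit{Step 4.} List one port from each cycle of each tile in both decompositions, for all $Q$. This list $Y_1,Y_2,\ldots$ is $O(\eta_2)$-spread. Apply Lemma~\ref{greedy}, with $\eta=\eta_1$, to the edges not yet used. Place a unit in $Z_0$. For $j\geq1$ place a connector in $W_j$, with $X$ on the previous exit, $Y$ on $Y_j$, and all other points in $Z_j$. These parts are edge-disjoint, since every edge of the $j$th part meets $Z_j$. We call their union a \textit{backbone} for the list.

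\textit{Step 5.} Apply Lemma~\ref{nibble}, with $L=\lceil1/\varepsilon\rceil$, to the edges outside $G_0\cup R\cup A$ that were not used in Steps 3 and 4. Choose one of the $L$ spare ports of each chain at random. The spare ports lie in edge-disjoint cliques, so each $(t-1)$-set lies in at most $v$ of them. By Chernoff's bound we may assume that the chosen ports are $2\varepsilon$-spread.

\textit{Step 6.} The edges left uncovered in Step 5 form an $\varepsilon$-spread list. Apply Lemma~\ref{greedy} in $R$, with $\eta=\eta_3$, to extend them to edge-disjoint clean tiles of order $q$.

\textit{Step 7.} List the last exit of the backbone, the chosen spare ports, one port from each cycle of each tile in Step 6, and finally $Y^*$ if it is not empty. This list is $O(\eta_3)$-spread, and the unused part of $R$ is $(\xi/2,w)$-rich. Place a second backbone for this list in the unused part of $R$.

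\textit{Step 8.} Let $R'$ be what remains of $R$. It is obtained from $K_v\setminus G_0$ by deleting $t$-graphs that have $K_q$-decompositions, so it is $K_q$-divisible. Hence $G_0\cup A\cup R'$ can be partitioned into members of $\mathcal Q$. Use the tiles of $\Omega_Q\cup Q$ if $Q$ occurs in this partition, and the tiles of $\Omega_Q$ otherwise. This completes the partition of $K_v$.

Start with the cycles of the tiles and units of the partition, and add the connectors one at a time by Lemma~\ref{merge}. First add the connectors of each chain in order, without using $Y$. Each chain then carries one cycle. Next add those of the first backbone, using $Y_j$ exactly when its tile was used in Step 8. Finally add those of the second backbone, always using $Y_j$. The result is a single cycle that covers every $t$-set the required number of times.

It remains to check that the blocks are distinct. When a connector is added, each block that it introduces contains an edge of that connector, and no block produced earlier does. So the new blocks are pairwise distinct. By Lemmas~\ref{greedy}(ii) and~\ref{nibble} they are clean, except that those introduced by the last connector may contain members of $\cO$ lying in $Y^*$. These last blocks are not subsets of $Y^*$, since they contain an edge of the connector. Thus no new block belongs to $\cO$, and none is a block of $C^*$. The exit of the last connector is a clean port.
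\end{proof}

\section{Main Results}\label{main}

One small triple system has to be given separately.

\medskip
\noindent\textbf{\boldmath $(v,\lambda)=(7,3)$:} The translates of $\{0,1,2\}$, $\{0,2,4\}$ and $\{0,1,4\}$ in $\Z_7$ form a simple TS$(7,3)$. Listing
\[\{0,1,2\}-i,\quad\{0,2,4\}-i,\quad\{0,1,4\}-i\]
for $i=0,1,\ldots,6$ in turn gives a Hamilton cycle in its $2$-BIG.

\begin{proof}[Proof of Theorem~\ref{A}]
A simple TS$(v,\lambda)$ has admissible parameters and $\lambda\leq v-2$. Its $2$-BIG has no edges if $\lambda=1$. The case $\lambda=2$ is Theorem~\ref{EP}; the systems there are simple, since a repeated block would be an isolated vertex.

Let $\lambda\geq3$ be admissible. If $\lambda=v-2$, take all triples. If $\lambda=v-3$, then $v\equiv1,3$ (modulo $6$), and we take all triples outside a TS$(v,1)$. In both cases the blocks are the bases of a matroid of rank three. The $2$-BIG is its basis graph, and Holzmann and Harary~\cite{HH} proved that the basis graph of every matroid with at least three bases is Hamiltonian. If $\lambda\leq v-4$, then either $(v,\lambda)=(7,3)$, or $v\geq9$ and Theorem~\ref{tsham} applies.
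\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Admissibility and the upper bound are necessary for any simple design. Put $s=k-\kappa$. A design with $v>k$ has more than $\lambda$ blocks, and $\lambda+1$ consecutive blocks of a Gray code have at least $k-\lambda s$ common points. Since no $t$-set lies in $\lambda+1$ blocks, $k-\lambda s\leq t-1$. This is the lower bound.

For sufficiency, note that the admissible indices for $v$ are the multiples of some number $\mu$, which divides both $k!$ and $\binom{v-t}{k-t}$. By Theorem~\ref{LS}, partition all the $k$-sets into designs of index $\mu$. If $\kappa=0$, take any $\lambda/\mu$ of them. Each block meets at most a proportion $k^2/v$ of the blocks, so the $0$-BIG is Hamiltonian by Dirac's theorem.

Now let $\kappa\geq1$. Put $\Lambda=2\cdot k!$, and let $\varepsilon$ satisfy Theorem~\ref{ext} for all indices from $J$ to $\Lambda$. Put $\theta=\varepsilon/(2k)$ and $a=\theta^{k-t}/(2\Lambda)$.

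\smallskip
\textit{Case 1: $\lambda\leq av^{k-t}$.} By repeatedly subtracting $k!$, write $\lambda$ as a sum of admissible indices between $J$ and $\Lambda$. Starting from the empty cycle, apply Theorem~\ref{ext} once for each summand, each time using the clean port from the previous stage. As in Keevash's construction of large sets~\cite{Kee}, we forbid the sets that have been heavily used. Let $d(S)$ be the number of blocks containing $S$ in the union of the cycles obtained so far, and take
\[\cO=\{S:\ t<|S|\leq k,\ d(S)\geq(\theta v)^{k-|S|}\}.\]
This family contains all the current blocks, so we need only check that it is $\varepsilon$-sparse.

For $|S|\geq t$, one stage raises $d(S)$ by at most $\Lambda+k+1\leq2\Lambda$. After $S$ enters $\cO$, the value $d(S)$ can rise only in the next stage, because the ports produced from then on do not contain $S$. For $|S|=t$ we have $d(S)\leq2\Lambda\lambda\leq(\theta v)^{k-t}$. Hence $d(S)\leq2(\theta v)^{k-|S|}$ whenever $t\leq|S|<k$. So $S$ has at most $2k\theta v=\varepsilon v$ extensions by one point in $\cO$, as required.

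\smallskip
\textit{Case 2: $\lambda>av^{k-t}$.} Select each design of index $\mu$ in our partition independently with probability $\lambda/\binom{v-t}{k-t}\geq a$, and let $G$ be the $k$-graph of selected blocks. Fix a set $E$ of at most $16k$ points, and put $h=2^{16k}$. A point $x\notin E$ is a neighbour of all $(k-1)$-subsets of $E$ if a certain set of at most $h$ designs is selected. Each design is needed by at most $h\mu$ points $x$. So there are $\Omega(v)$ points for which these events are independent, each having probability at least $a^h$. By Chernoff's bound, for some constant $\xi>0$, the probability that $G$ is not $(\xi,4k)$-rich is $e^{-\Omega(v)}$. The most likely number of selected designs is $\lambda/\mu$, and it has probability at least $v^{-k}$. Hence there is a simple design $G$ of index $\lambda$ that is $(\xi,4k)$-rich.

Let $Y_1,\ldots,Y_M$ be all the $\kappa$-sets, and put $Y_{M+1}=Y_1$. Apply Lemma~\ref{greedy} to this list with $r=k$, $w=4k$, $\cO=\emptyset$ and $\eta\ll\xi$; the list is $(2/v)$-spread. Split each $Z_j$ into two halves. For $1\leq j\leq M$, write down $Y_j$, then the second half of $Z_j$, then at least $k$ points from the first half of $Z_{j+1}$, and then $Y_{j+1}$. Choose the total length to be congruent to $k$ modulo $s$. By Lemma~\ref{greedy}(i), the windows of these sequences are distinct blocks of $G$. They form disjoint paths in the $\kappa$-BIG, with the $j$th path running from a block containing $Y_j$ to a block containing $Y_{j+1}$.

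Each $\kappa$-set lies in $\Omega(\xi v^s)$ blocks, and only $O(\eta v^s)$ of them are on the paths. Assign each unused block to one of its $\kappa$-subsets at random. By Chernoff's bound we may assume that every $\kappa$-set receives $\Omega(v^s)$ blocks. Consider the blocks assigned to $Y_j$, together with the ends of the paths arriving at and leaving $Y_j$. Each of these is adjacent in the $\kappa$-BIG to all but $O(v^{s-1})$ of the others. By Ore~\cite{Ore}, a graph whose minimum degree exceeds half its order has a Hamilton path between any two vertices. So the two ends can be joined through all the blocks assigned to $Y_j$. Doing this for every $j$ gives a Hamilton cycle.

For each $k$ there are only finitely many choices of $t$, $\kappa$ and indices up to $\Lambda$. The lower bound required on $v$ therefore depends only on $k$.
\end{proof}

\end{document}
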